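# Closed geodesics, an exact trace formula and spectral rigidity for screw motions on 3-manifolds of constant curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salvai computed the set of lengths of periodic geodesics of the λ-screw sub-Riemannian structure on the frame bundle of a flat or hyperbolic 3-manifold with positive injectivity radius. We determine these lengths, with multiplicities and free homotopy classes, for every complete oriented 3-manifold of constant curvature. For closed hyperbolic manifolds we write the heat trace of the sub-Laplacian exactly as a sum over closed sub-Riemannian geodesics. We then prove that the eigenvalues of this one operator determine the complex length spectrum with multiplicities (up to conjugation if λ = 0). This holds for every algebraic λ and for all but countably many real λ.

## 1. Introduction

Let $M_k$ be the simply connected 3-dimensional space form of curvature $k\in\{0,1,-1\}$. Let $G$ be its group of orientation-preserving isometries and $K=SO(3)$ the stabilizer of a point. Let $M=\Gamma\backslash M_k$ be a complete oriented manifold. Its oriented frame bundle is $SO(M)=\Gamma\backslash G$. The Lie algebra of $G$ consists of the matrices
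$$Z(v,w)=\begin{pmatrix}0&-kv^T\\ v&L_w\end{pmatrix},\qquad v,w\in\mathbb R^3,\quad L_wx=w\times x .$$
Fix $\lambda\in\mathbb R$ with
$$a:=\lambda^2-k\ne0 .$$
The *λ-screw structure* has the left-invariant orthonormal frame $X_i=Z(e_i,\lambda e_i)$, $i=1,2,3$. Its sub-Laplacian is $\Delta_\lambda=-\sum X_i^2$. Thus $\Delta_0$ is the horizontal Laplacian of the Levi-Civita connection.

A closed geodesic of $M$ has *complex length* $\ell+i\vartheta$ (mod $2\pi i$) if its deck transformation translates by $\ell$ along a lift and rotates by $\vartheta$ around it. The holonomy in [S] is $-\vartheta$.

### Previous results

Hulett, Moas and Salvai [HMS] described all geodesics of the λ-screw structure. Salvai [S, Theorem 4.10] computed the set of lengths of the periodic ones when $k\le0$ and $M$ has positive injectivity radius. He deduced that, for closed hyperbolic manifolds, the complex length spectrum determines this set [S, Corollary 4.11]. He left open the multiplicities, the free homotopy classes, the spectrum of $\Delta_\lambda$, and a trace formula. I know of no later work on these questions.

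Related trace formulas are known for 3-dimensional contact structures. There is Melrose's wave trace formula (see [CdV]), and Baudoin [B] recently proved a Selberg formula for the sub-Laplacian on compact quotients of $SL(2,\mathbb R)$. These do not cover our structure, which has dimension six and corank three.

### New results

A *closed geodesic* is a nonconstant geodesic $\mathbb R/\mathbb Z\to SO(M)$. It is *prime* if it is not a proper iterate. A *family* is a path component of the space of closed geodesics in the $C^\infty$ topology. The *multiplicity* of a length is the number of families of that length.

A nonzero adjoint orbit $\mathcal O$ has *type* $(\ell,\vartheta)$ if it contains $Z(\ell e_1,\vartheta e_1)$. This covers all nonzero orbits except the nilpotent orbit for $k=-1$, to which we give type $(0,0)$. The type is unique up to a common sign and, for $k=1$, interchange of its entries. For an integer $m\ge0$ put
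$$L^2=\ell^2+\frac{4\pi^2m^2-(\vartheta-\lambda\ell)^2}{a}.\tag{1}$$
Call $(\mathcal O,m)$ *admissible* if $L^2>0$ and one of the following holds:

* $m\ge1$ and $(L^2-\ell^2)(\vartheta^2-kL^2)>0$;
* $m=0$ and $\mathcal O$ has type $(L,\lambda L)$.

Let $\widetilde G\to G$ be the universal cover, with kernel $\{\pm1\}$. Then $\pi_1SO(M)$ is the preimage $\widetilde\Gamma$ of $\Gamma$.

**Theorem A.** *Let $M$ be any complete oriented 3-manifold of constant curvature $k\in\{0,1,-1\}$.*

1. *The families are in bijection with the triples $([\gamma],\mathcal O,m)$, where $[\gamma]$ is a conjugacy class of $\Gamma$, $\gamma\in\exp\mathcal O$, and $(\mathcal O,m)$ is admissible. The geodesics of a family have the length $L$ given by (1).*
2. *Their free homotopy class is the conjugacy class of $(-1)^m\exp_{\widetilde G}X$ in $\widetilde\Gamma$, where $X\in\mathcal O$ and $\exp X=\gamma$.*
3. *The lengths of prime closed geodesics are the following numbers.*
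   * *The numbers (1) for admissible $(\mathcal O,m)$ with $\mathcal O$ of type $(q\ell_0,\,q\vartheta_0+2\pi p)$. Here $(q,p)\in\mathbb Z^2\setminus\{0\}$, $\gcd(q,p,m)=1$, and $\ell_0+i\vartheta_0$ is the complex length of a prime closed geodesic of $M$. No such geodesic is required if $q=0$.*
   * *If $k=-1$ and $\Gamma$ contains a parabolic element, the numbers $2\pi m/\sqrt{1+\lambda^2}$ for $m\ge1$.*

Under Salvai's hypotheses, part 3 is his theorem, with our $(q,p)$ equal to $n$ times his. It also corrects the list for $M=S^3$ in [S, Corollary 4.5], which accounts only for geodesics over circles. For example, $\lambda=0$ and $(q,p,m)=(1,3,2)$ give the length $2\pi\sqrt6$, which is missing from that list.

From now on in this section $M$ is closed and hyperbolic, so $a=1+\lambda^2$. For $\gamma\neq1$, let $\ell_0(\gamma)$ be the length of the underlying prime closed geodesic of $M$. Let $D(\gamma)=2(\cosh\ell-\cos\vartheta)$, where $\ell+i\vartheta$ is the complex length of $\gamma$. Put
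$$\beta_0=\tfrac14,\qquad \beta_m=(-1)^{m-1}m\quad(m\ge1),\qquad \kappa(t)=\frac{\pi^{3/2}e^{(a/4-1)t}}{a^2t^{5/2}}.$$

**Theorem B.** *For all $\lambda\in\mathbb R$ and $t>0$,*
$$\frac{\operatorname{Tr}e^{-t\Delta_\lambda}}{\kappa(t)}
=\frac{\pi\operatorname{vol}M}{at^2}\Big(\frac1{16}-\sum_{m>p\ge1}\beta_m\,p^2e^{-\pi^2(m^2-p^2)/(at)}\Big)
+\sum_{[\gamma]\ne1}\frac{\ell_0(\gamma)}{D(\gamma)}\sum_{(\mathcal O,m)}\beta_m\,e^{-L^2/4t}.$$
*The inner sum runs over the families $([\gamma],\mathcal O,m)$. In particular, the spectrum of $\Delta_\lambda$ determines $|\lambda|$ and $\operatorname{vol}M$.*

The pairs $m>p\ge1$ index the families with $\gamma=1$, and their exponentials also equal $e^{-L^2/4t}$. So every family appears exactly once.

To state the inverse theorem, let $R\subset\mathbb C$ be the $\overline{\mathbb Q}$-span of the real logarithms of algebraic numbers. Let $I$ be the $\overline{\mathbb Q}$-span of the purely imaginary ones. Baker's theorem [Ba] says that $\mathbb Q$-linearly independent logarithms of algebraic numbers are $\overline{\mathbb Q}$-linearly independent. Hence $R\cap I=0$.

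Call $\lambda$ *exceptional* if one of $\lambda$, $\lambda+\sqrt a$, $\lambda-\sqrt a$ equals $y/x$ with $0\ne x\in R$ and $0\ne y\in I$. Exceptional numbers lie in the countable field $\mathbb F=\mathbb Q(R\cup I)$, and **no algebraic number is exceptional**.

Let $N_M(z)$ be the number of oriented prime closed geodesics of $M$ with complex length $z$.

**Theorem C.** *Let $M_1,M_2$ be closed oriented hyperbolic 3-manifolds.*

1. *Let $\lambda\ne0$ be non-exceptional. The operators $\Delta_\lambda$ on $SO(M_1)$ and $SO(M_2)$ are isospectral if and only if $N_{M_1}=N_{M_2}$.*
2. *The operators $\Delta_0$ are isospectral if and only if $N_{M_1}(z)+N_{M_1}(\bar z)=N_{M_2}(z)+N_{M_2}(\bar z)$ for all $z$.*
3. *Let $\lambda\notin\mathbb F$. Then $SO(M_1)$ and $SO(M_2)$ have the same sub-Riemannian length spectrum with multiplicities if and only if $N_{M_1}=N_{M_2}$.*

Part 3 is a converse, with multiplicities, to Salvai's corollary. I do not know whether part 1 holds for exceptional $\lambda$.

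Parts 1 and 2 do not follow formally from Theorem B. The single number $L$ mixes $\ell$, $\vartheta$ and $m$, and the weights $\beta_m$ have both signs, so different complex lengths could cancel. We exclude this by combining Baker's theorem with a count of integer points on varieties.

## 2. Proof of Theorem A

The bracket is
$$[Z(v,w),Z(v',w')]=Z(w\times v'+v\times w',\;w\times w'+k\,v\times v').$$
On an orbit of type $(\ell,\vartheta)$ we have the invariants
$$|w|^2+k|v|^2=\vartheta^2+k\ell^2,\qquad v\cdot w=\ell\vartheta.\tag{2}$$
They determine a nonzero orbit, except when $k=0$ and $w=0$. For $k=1$ this follows from the coordinates $w\pm v$ on $\mathfrak{so}(3)\oplus\mathfrak{so}(3)$. For $k=-1$ it follows from the coordinate $w+iv$ on $\mathfrak{sl}_2(\mathbb C)$. For $k=0$ it is the usual normal form of a screw motion.

**The closing condition.** By [HMS, Proposition 1.4], also stated as [S, Proposition 6.1], the geodesics of $G$ are the curves
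$$c(t)=g\,e^{tZ}e^{-tY},\qquad Z=Z(v,w),\quad Y=Z(0,y),\quad w=\lambda v+y .$$
Such a curve has speed $|v|$, and $c^{-1}\dot c=Z(u,\lambda u)$ with $u(t)=e^{tL_y}v$.

If $y$ is parallel to $v\neq0$, then $Y$ and $Z$ commute, and replacing $y$ by $0$ gives the same curve. So we assume that $y=0$ or that $v,y$ are independent. The curve then determines $(v,y)$. Indeed $v=u(0)$, and $y=\dot u\times\ddot u/|\dot u|^2$ when $u$ is not constant.

The curve $\Gamma c$ is $\tau$-periodic if and only if $u$ is $\tau$-periodic and $c(\tau)c(0)^{-1}\in\Gamma$. With $X=\operatorname{Ad}(g)Z$, this means
$$\tau|y|\in2\pi\mathbb Z\quad\text{and}\quad e^{\tau X}\in\Gamma.\tag{3}$$
A closed geodesic therefore defines a triple: $\gamma=e^X$, $\mathcal O$ is the orbit of $X$, and $|y|=2\pi m$.

**Admissibility.** We have
$$|y|^2=|w|^2+k|v|^2-2\lambda\,v\cdot w+a|v|^2 .\tag{4}$$
By (2) and (4), the length $L=|v|$ satisfies (1). The Gram matrix of $(v,w)$ is
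$$\begin{pmatrix}L^2&\ell\vartheta\\ \ell\vartheta&\vartheta^2+k\ell^2-kL^2\end{pmatrix},\quad\text{with determinant }(L^2-\ell^2)(\vartheta^2-kL^2).\tag{5}$$
If $m\ge1$, then $v,w$ are independent and the determinant is positive. If $m=0$, then $w=\lambda v$. In both cases the triple is admissible.

Conversely, take an admissible triple. If $m\ge1$, the matrix (5) is positive definite, so it is the Gram matrix of some independent pair $(v,w)$. If $m=0$, take $v=Le_1$ and $w=\lambda v$. In both cases $Z(v,w)\in\mathcal O$ and $|w-\lambda v|=2\pi m$. Choosing $g$ with $ge^Zg^{-1}=\gamma$ gives a closed geodesic with the given triple.

**The triple is constant on a family.** The class $[\gamma]$ is a homotopy invariant. There are only countably many triples, hence countably many matrices (5). Along a path of closed geodesics, $|\dot u(0)|^2=|v\times w|^2$ is continuous and takes countably many values, so it is constant. The formula for $y$ then shows that $(v,y)$ varies continuously. Hence the Gram matrix is constant, and so are $\mathcal O$ and $m$.

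**Each triple gives only one family.** We first check that the centralizer in $G$ of every $\gamma\in\Gamma\setminus\{1\}$ is connected.

* If $k=-1$, then $\gamma$ is loxodromic or parabolic, with centralizer $\mathbb C^*$ or $\mathbb C$.
* If $k=0$, then $\gamma$ is a translation or a screw motion with nonzero translation. Its centralizer is $\mathbb R^3\rtimes SO(2)$ or $\mathbb R\times SO(2)$.
* If $k=1$, lift $\gamma$ to $(\gamma_+,\gamma_-)\in SU(2)^2$, a group in which centralizers of elements are connected. It suffices to show that this lift is not conjugate to its negative. Otherwise $\gamma_+$ and $\gamma_-$ both have trace zero and are conjugate. Then $x\mapsto\gamma_+x\gamma_-^{-1}$ has a fixed point on $S^3$, which is impossible.

Now take two closed geodesics with the same triple, and choose lifts with the same $\gamma$. Their pairs $(v,w)$ have the same Gram matrix. Right translation by the connected group $K$ rotates these pairs and keeps $\gamma$, so we may assume the pairs are equal. The initial points $g,g'$ then satisfy $ge^Zg^{-1}=g'e^Zg'^{-1}=\gamma$. Left translation along a path from $1$ to $g'g^{-1}$ in the centralizer of $\gamma$ joins the two closed geodesics. This proves part 1.

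In $\widetilde G$ we have $\exp Y=(-1)^m$. So a lift of $c$ satisfies $\tilde c(1)=(-1)^m\exp_{\widetilde G}(X)\,\tilde c(0)$. Any two choices of $X$ in part 2 are conjugate under the connected centralizer of $\gamma$, so they have the same exponential in $\widetilde G$. This proves part 2.

**Prime geodesics.** By (3), a closed geodesic is a $d$-fold iterate if and only if $d\mid m$ and $e^{X/d}\in\Gamma$.

Unless $X$ has type $(0,0)$, it belongs to the plane of infinitesimal screw motions $(\ell,\vartheta)$ along some geodesic $A$ of $M_k$. Since $\Gamma$ acts freely, the elements of this plane that exponentiate into $\Gamma$ form the group
$$\mathbb Z(\ell_0,\vartheta_0)\oplus\mathbb Z(0,2\pi)$$
if $A$ covers a prime closed geodesic of complex length $\ell_0+i\vartheta_0$. Otherwise they form $\mathbb Z(0,2\pi)$. This gives the first list in part 3, with the condition $\gcd(q,p,m)=1$.

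If $X$ has type $(0,0)$, then $k=-1$ and $e^X$ is parabolic. The admissible $m$ are exactly those with $m\ge1$, and $L=2\pi m/\sqrt a$. Rescaling $X$ so that $\{t:e^{tX}\in\Gamma\}=\mathbb Z$ gives a prime geodesic for every such $m$. ∎

## 3. Proof of Theorem B

From now on $k=-1$ and $M$ is closed. Identify $G$ with $PSL_2(\mathbb C)$ so that $\exp Z(\ell e_1,\vartheta e_1)=\pm\operatorname{diag}(e^{z/2},e^{-z/2})$, where $z=\ell+i\vartheta$. Put
$$\omega=2\pi i,\qquad \eta(z)=\frac{\sqrt a\,\ell}{2\pi},\qquad \xi(z)=\frac{\vartheta-\lambda\ell}{2\pi},\qquad Q=\eta^2-\xi^2 .$$
Note that $\eta(\omega)=0$ and $\xi(\omega)=1$.

By Theorem A, the families over a class $[\gamma]\ne1$ correspond to the pairs $(z,m)$ in which $z\in\mathbb C$ represents the complex length of $\gamma$ modulo $\omega$, with $\ell>0$, and
$$m>|\xi(z)|\quad\text{or}\quad m=\xi(z)=0.$$
We call these pairs admissible too. Their lengths satisfy
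$$aL^2/4\pi^2=Q(z)+m^2.\tag{6}$$
In particular $L\ge\ell$, and only finitely many families have length below a given bound.

### A theta identity

For $x\in\mathbb R$ and $\operatorname{Re}\tau>0$ let
$$\Theta(x,\tau)=\sum_{j\ge0}\sum_{|n|\le j}(2j+1)\,e^{2\pi inx}\,e^{-\tau((j+1/2)^2-n^2)} .$$
Identity (7) below is a form of Baudoin and Bonnefont's formula for the subelliptic heat kernel of $SU(2)$ along its vertical circle [BB, Proposition 3.9]. We give a proof in the form we need.

**Lemma 1.** *Let $\tau>0$, $b=\pi^2/\tau$ and $f(x)=\tau^2\Theta(x,\tau)/2\pi^2$. Then*
$$f(x)=\sum_{\xi\in x+\mathbb Z}\ \sum_{m}\beta_m\,e^{-b(m^2-\xi^2)},\tag{7}$$
*where $m>|\xi|$ or $m=\xi=0$. Moreover,*
$$2bf(0)-f''(0)=\frac{b^2}2-8b^2\sum_{m>p\ge1}\beta_m\,p^2e^{-b(m^2-p^2)}.\tag{8}$$

*Proof.* For $0<q<1$ write $(u)_\infty=\prod_{n\ge0}(1-uq^n)$. Kronecker's identity [W, Ch. VIII] states that, for $q<|U|,|V|<1$,
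$$\Big(\sum_{r,s\ge0}-\sum_{r,s<0}\Big)U^rV^sq^{rs}=\frac{(q)_\infty^2(UV)_\infty(q/UV)_\infty}{(U)_\infty(q/U)_\infty(V)_\infty(q/V)_\infty}.$$
Set $U=hq^{1/2}\zeta$ and $V=hq^{1/2}/\zeta$, and differentiate at $h=1$. With Jacobi's triple product this gives, for $q^{1/2}<|\zeta|<q^{-1/2}$,
$$\Psi(q,\zeta):=\sum_{r,s\ge0}(r+s+1)\zeta^{r-s}q^{(r+1/2)(s+1/2)}=\frac{q^{1/4}(q)_\infty^6}{\big(\sum_{n\in\mathbb Z}(-\zeta)^nq^{n^2/2}\big)^2}.$$

Let $q=e^{-\tau}$ and $\tilde q=e^{-4b}$. The transformation laws of the Dedekind and Jacobi functions are
$$q^{1/24}\prod_{n\ge1}(1-q^n)=\sqrt{\tfrac{2\pi}\tau}\;\tilde q^{1/24}\prod_{n\ge1}(1-\tilde q^n),\qquad
\sum_ne^{2\pi inw}q^{n^2/2}=\sqrt{\tfrac{2\pi}\tau}\sum_n\tilde q^{(n+w)^2/2}.$$
For real $w$ with $|w|<1/2$ they give
$$\Psi(q,-e^{2\pi iw})=\frac{4\pi^2}{\tau^2}\,\tilde q^{-w^2}\Psi(\tilde q,-\tilde q^{w})
=\frac{4\pi^2}{\tau^2}\sum_{r,s\ge0}\beta_{r+s+1}\,e^{-b((r+s+1)^2-(s-r+2w)^2)}.$$

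Let $0<x<1$, and average this identity over $w=x/2$ and $w=(x-1)/2$. On the left only the terms with $r-s$ even survive, and the substitution $r=j+n$, $s=j-n$ gives $\Theta(x,\tau)$. On the right, for fixed $m=r+s+1$, the number $s-r+2w$ takes each value $x+p$ with $-m\le p<m$ exactly once. This proves (7) for $0<x<1$.

Summing the terms with $p=-m$ gives
$$f(x)=\frac{e^{bx^2}}{4\cosh^2bx}+\sum_{m>|p|}\beta_m\,e^{-b(m^2-(x+p)^2)}.$$
Both sides are analytic on $(-1,1)$, so the equality holds there. Its value at $0$ is (7) for $x=0$, and its second derivative at $0$ gives (8). ∎

### The eigenvalues

We use the following standard facts [Kn]. The space $L^2(\Gamma\backslash G)$ is a discrete sum of irreducible unitary representations, and the trivial one occurs once. Every other one is a representation $\pi_{s,n}$ obtained by normalized induction from the character $e^{i(s\ell+n\vartheta)}$ of the diagonal subgroup. Here $n\in\mathbb Z$ and $s\in\mathbb R$, or $n=0$ and $s\in i(0,1)$. Its $K$-types have dimensions $2j+1$ with $j\ge|n|$, and each occurs once.

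Put $P_i=Z(e_i,0)$ and $J_i=Z(0,e_i)$. The Casimir elements $\sum(P_i^2-J_i^2)$ and $\sum P_iJ_i$ act on $\pi_{s,n}$ by $n^2-s^2-1$ and $-sn$. The element $\sum J_i^2$ acts on the $j$-th $K$-type by $-j(j+1)$. Since
$$\sum X_i^2=\sum(P_i^2-J_i^2)+2\lambda\sum P_iJ_i+a\sum J_i^2,$$
each copy of $\pi_{s,n}$ contributes to $\Delta_\lambda$ the eigenvalues
$$1+(s+\lambda n)^2+a\big(j(j+1)-n^2\big),\qquad j\ge|n|,\tag{9}$$
each with multiplicity $2j+1$. Together with $0$, these form the whole spectrum.

### Summation

We use the Selberg trace formula in the form given by Lin and Lipnowski [LL]; see also [DM, Theorem 2]. Let $\Phi(\ell,\vartheta)=\Phi(-\ell,-\vartheta)$ be smooth and compactly supported on $\mathbb R\times\mathbb R/2\pi\mathbb Z$. Put $\widehat\Phi(s,n)=\frac1{2\pi}\iint\Phi\,e^{i(s\ell+n\vartheta)}\,d\ell\,d\vartheta$. Then
$$\sum_{\pi_{s,n}}\widehat\Phi(s,n)+\frac1{2\pi}\iint(\cosh\ell-\cos\vartheta)\,\Phi
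=-\frac{\operatorname{vol}M}{2\pi}(\partial_\ell^2+\partial_\vartheta^2)\Phi(0,0)+\sum_{[\gamma]\ne1}\frac{\ell_0(\gamma)}{D(\gamma)}\Phi(\ell_\gamma,\vartheta_\gamma),\tag{10}$$
where representations are counted with their multiplicity in $L^2(\Gamma\backslash G)$.

Apply (10) to
$$\Phi_j(\ell,\vartheta)=(2j+1)\,e^{-t-atj(j+1)}\,\frac{e^{-\ell^2/4t}}{\sqrt{4\pi t}}\sum_{|n|\le j}e^{atn^2}e^{-in(\vartheta-\lambda\ell)} .$$
To justify this, cut off smoothly in $\ell$ and use dominated convergence. On the geometric side, the number of classes grows at most exponentially with $\ell$. On the spectral side, the transforms decay rapidly in $s$, uniformly in the cutoff. The number of $\pi_{s,n}$ with $|n|\le j$ grows polynomially in $|s|$, by Weyl's law for the elliptic operator $-\sum(P_i^2+J_i^2)$.

By (9), $\widehat\Phi_j(s,n)$ is the trace of $e^{-t\Delta_\lambda}$ on the $j$-th $K$-type of $\pi_{s,n}$. The integral in (10) equals $1$ for $j=0$. For $j\ge1$ it is a multiple of $e^t-e^{at-\lambda^2t}=0$. So the left side of (10) is the trace of $e^{-t\Delta_\lambda}$ on the $j$-th isotypic subspace of $L^2(\Gamma\backslash G)$.

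Now sum over $j$. The right side converges absolutely because $j(j+1)-n^2\ge j$. With $\tau=at$ in Lemma 1,
$$\sum_j\Phi_j(\ell,\vartheta)=\kappa(t)\,e^{-\ell^2/4t}f\Big(\frac{\vartheta-\lambda\ell}{2\pi}\Big).$$
By (6) and (7), the terms with $\gamma\ne1$ are those in Theorem B. The identity term is
$$\kappa(t)\frac{\operatorname{vol}M}{2\pi}\Big(\frac{f(0)}{2t}-\frac{af''(0)}{4\pi^2}\Big)=\kappa(t)\frac{\operatorname{vol}M}{2\pi}\cdot\frac{2bf(0)-f''(0)}{4bt},$$
and (8) puts it in the stated form.

As $t\to0$ we have $|f(x)|\le f(0)=O(1)$. Hence, for every $L_*\geq0$,
$$\text{the classes with }\ell_\gamma>L_*\text{ contribute }o(e^{-L_*^2/4t})\text{ to }\operatorname{Tr}e^{-t\Delta_\lambda}/\kappa(t).\tag{11}$$
In particular, for some $c>0$,
$$\operatorname{Tr}e^{-t\Delta_\lambda}=\frac{\pi^{5/2}\operatorname{vol}M}{16a^3}\,t^{-9/2}e^{(a/4-1)t}\big(1+O(e^{-c/t})\big).$$
This determines $a$ and $\operatorname{vol}M$. ∎

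## 4. Proof of Theorem C

Let $B_M(z)$ count all conjugacy classes of complex length $z$. Let $A_M(z)$ count them with the rational weights $\ell_0(\gamma)/\ell_\gamma$. By induction on $\operatorname{Re}z$, each of $A_M$, $B_M$, $N_M$ determines the other two. The same holds for their symmetrizations under $z\mapsto\bar z$.

A cocompact lattice in $SL_2(\mathbb C)$ is conjugate to one with entries in a number field [MR, Ch. 3]. So $e^z$ is algebraic for every complex length $z=\ell+i\vartheta$. It follows that $\ell\in R$ and $\vartheta\in I$, and that $D(z)=2(\cosh\ell-\cos\vartheta)$ is algebraic.

### 4.1. Part 3

If $N_{M_1}=N_{M_2}$, Theorem A gives equal multiplicities.

Suppose instead that $B_{M_1}\ne B_{M_2}$. Among the admissible pairs $(z,m)$ with $B_{M_1}(z)\ne B_{M_2}(z)$, consider those that minimize $Q(z)+m^2$.

Since $\lambda\notin\mathbb F$, the distance $x$ from $\xi(z)$ to $\mathbb Z$ is positive. For $\xi\in\xi(z)+\mathbb Z$ and $m>|\xi|$ we have $|\xi|\le m-x$. Therefore
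$$m^2-\xi^2\ge x(2m-x),\tag{12}$$
and equality is attained with $m=1$. So every minimizing pair has $m=1$.

Two minimizing pairs thus satisfy $Q(z)=Q(z')$. We have $4\pi^2Q(z)=\operatorname{Re}z^2+\lambda\operatorname{Im}z^2$, and $\operatorname{Re}z^2$ and $\operatorname{Im}z^2$ lie in $\mathbb F$. Hence $z^2=z'^2$, and $z=z'$. The minimizing pair is therefore unique. The families with $\gamma=1$ are the same for both manifolds, so the multiplicities of the corresponding length differ by $B_{M_1}(z)-B_{M_2}(z)\neq0$. ∎

### 4.2. Parts 1 and 2: sufficiency

Under either hypothesis on $N_{M_i}$, the sums over $[\gamma]\ne1$ in Theorem B agree. For $\lambda=0$ this uses that $f$ is even. It remains to compare the volumes.

Formula (10) for $\Phi_0$ shows that the heat traces on $K$-invariant functions differ by
$$(\operatorname{vol}M_1-\operatorname{vol}M_2)\,e^{-t}(4\pi t)^{-3/2}.$$
A nonzero difference of two heat traces is asymptotic to $Ce^{-ct}$ as $t\to\infty$, with $C\neq0$. So the volumes are equal, and Theorem B gives isospectrality.

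### 4.3. Necessity: reduction to a finitely generated group

Assume that the operators are isospectral and that $\lambda$ is non-exceptional, possibly zero. Put
$$c(z)=\frac{A_{M_1}(z)-A_{M_2}(z)}{D(z)}\in\overline{\mathbb Q}.$$
The volumes agree by Theorem B. By (11) we may compare the coefficients of each $e^{-L^2/4t}$. For every real $T$ this gives a finite relation
$$\sum_{\substack{(z,n)\text{ admissible}\\ Q(z)+n^2=T}}\beta_n\,c(z)\operatorname{Re}z=0.\tag{13}$$

Fix $z_0$ with $c(z_0)\ne0$. Choose a number field $F\subset\mathbb C$, stable under complex conjugation, that contains $e^{z_0}$ and the matrix entries of both lattices. Let
$$\mathcal Z=\{z: c(z)\ne0,\ e^z\in F\}.$$

**Lemma 2.** *Relation (13) remains true when the sum is restricted to $z\in\mathcal Z$.*

*Proof.* For algebraic $r>0$ put $\nu(\log r)=[F':F]^{-1}\log|N_{F'/F}(r)|$, where $F'$ is any finite extension of $F$ containing $r$. This map is well defined and $\mathbb Q$-linear. By Baker's theorem it extends $\overline{\mathbb Q}$-linearly to $R$.

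Let $z$ be a complex length and $\mu=e^z$. Then $\mu+\mu^{-1}\in F$ and $2\operatorname{Re}z=\log\mu\bar\mu$. If $\mu\in F$, then $\nu(\operatorname{Re}z)=\operatorname{Re}z$. Otherwise $\mu$ and $\bar\mu$ are both quadratic over $F$ with norm $1$, so $\nu(\operatorname{Re}z)=0$. Now apply $\nu$ to (13). ∎

Separating lengths through the fields generated by eigenvalues is in the spirit of Prasad and Rapinchuk [PR].

Choose a finite set $S$ of places of $F$, including the infinite ones, such that both lattices have $S$-integral entries. Let
$$\Lambda=\{z\in\mathbb C:e^z\text{ is an $S$-unit of }F\}.$$
This is a free abelian group of finite rank. It contains $\omega$. It also contains $\mathcal Z$, because the numbers $e^{\pm z}$ are integral over the $S$-integers.

Write $\Lambda=\Lambda'\oplus(\Lambda\cap\mathbb Q\omega)$, and correspondingly $z=z'+r\omega$ with $r\in\mathbb Q$. The *height* of a lattice point is the largest modulus of its coordinates in a fixed basis. Then
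$$\operatorname{height}(z')=O(\eta(z))\qquad(z\in\mathcal Z).\tag{14}$$
Indeed, by the Milnor–Švarc lemma and positivity of the systole, a class of length $\ell$ has a representative $\gamma$ of word length $O(\ell)$. So $|e^z+e^{-z}|_v=|\operatorname{tr}\gamma^2|_v\le e^{O(\ell)}$ for $v\in S$, and hence $\log|e^z|_v=O(\ell)$. Dirichlet's $S$-unit theorem now gives (14).

Let $V=\Lambda\otimes\overline{\mathbb Q}$. Extend the real and imaginary parts from $\Lambda$ to $\overline{\mathbb Q}$-linear maps $\ell:V\to R$ and $\vartheta:V\to I$. This also extends $\eta$, $\xi$ and $Q$. By Baker's theorem $\ell+i\vartheta$ is injective on $V$, so the pair $(\eta,\xi)$ is injective.

Let $E\subset\mathbb C$ be the finite-dimensional $\overline{\mathbb Q}$-span of the products of two elements of $\eta(V)+\xi(V)$. It contains $1$, $\eta(V)$ and $\xi(V)$. We need two facts.

**(F1)** *$Q(w)\ne0$ for $0\neq w\in V$. Consequently the polynomial map $Q:V\to E$ has finite fibres.*

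If $Q(w)=0$, then $\vartheta(w)=(\lambda\pm\sqrt a)\ell(w)$. Since $\lambda$ is non-exceptional and $\lambda\pm\sqrt a\neq0$, both $\ell(w)$ and $\vartheta(w)$ vanish, so $w=0$. Over an algebraically closed field, a homogeneous polynomial map whose only zero is the origin is a finite morphism.

**(F2)** *If $\lambda\ne0$, then $\xi$ is injective on $V$. In all cases, a $\mathbb Z$-basis of $\xi(\Lambda)$ is $\overline{\mathbb Q}$-linearly independent.*

The first assertion follows in the same way from $\vartheta(w)=\lambda\ell(w)$, and it implies the second for $\lambda\ne0$. For $\lambda=0$ the second is Baker's theorem.

### 4.4. A length at which nothing else contributes

**Proposition 3.** *Suppose that $\xi_0:=\xi(z_0)\notin\overline{\mathbb Q}$. There are integers $p$ and $m>|\xi_0+p|$ with the following property. Every solution of*
$$Q(z)+n^2=Q(z_0+p\omega)+m^2,\qquad z\in\mathcal Z,\quad n\in\mathbb Z,\quad n\ge|\xi(z)|,\tag{15}$$
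*satisfies $n=m$, $\eta(z)=\eta(z_0)$ and $\xi(z)=\pm(\xi_0+p)$.*

We use Pila's theorem [P]: an irreducible affine variety over $\mathbb R$ of dimension $d$ and degree $d'$ has $O(H^{d-1+1/d'+\varepsilon})$ integer points of height at most $H$. Apply it to the components of the Zariski closure of the integer points of an algebraic set; these components are defined over $\mathbb Q$. This gives:

**(P)** *An algebraic set over $\overline{\mathbb Q}$ of dimension at most $d$, where $d\geq1$, has $O(H^{d+\varepsilon})$ integer points of height at most $H$. Only $O(H^{d-1/2+\varepsilon})$ of them lie outside its $d$-dimensional affine-linear components.*

*Proof of Proposition 3.* Write $\equiv$ for congruence modulo $\overline{\mathbb Q}$, and $\langle\cdot\rangle$ for $\overline{\mathbb Q}$-span. On $E$ let $\|\cdot\|$ be the largest modulus of the coordinates in a fixed basis. Consider the algebraic set
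$$W=\{(z,p)\in V\times\overline{\mathbb Q}:\ Q(z)\equiv Q(z_0)-2p\xi_0\}.$$
Every solution of (15) gives an integer point of $W$, that is, a point in $\Lambda\times\mathbb Z$.

On $W$, the coordinate $z$ determines $p$. So $W$ is identified with $Q^{-1}(Q(z_0)+\langle1,\xi_0\rangle)$, and $\dim W\le2$ by (F1).

Moreover, $W$ contains no affine plane. Otherwise $Q$ would take values in $\overline{\mathbb Q}$ on a 2-dimensional subspace of $V$. A binary quadratic form over $\overline{\mathbb Q}$ has a nontrivial zero, which contradicts (F1). By (P),
$$W\text{ has }O(H^{3/2+\varepsilon})\text{ integer points of height at most }H.\tag{16}$$

Fix a small $\delta\in(0,1)$, to be chosen in Case 1 independently of $B$. For large $B$ consider the integer pairs $(p,m)$ with
$$B\le p\le2B,\qquad p+\xi_0<m\le p+\delta B .$$
Their number is asymptotic to $\delta B^2$. Call a pair *bad* if (15) has a solution that violates the conclusion. We show that only $O(B^{15/8+\varepsilon})$ pairs are bad.

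Let $T$ be the right side of (15). For large $B$ we have $T\le6\delta B^2$ and $\|T\|=O(B^2)$. Any solution $z=z'+r\omega$ has $\eta(z)^2\le T$. By (14), $z'$ has height $O(B)$.

We will repeatedly use the divisor bound: a nonzero integer of size $B^{O(1)}$ is a difference of two squares in only $O(B^\varepsilon)$ ways.

**Case 1: $n=m$.** Here $|\xi(z)|\le m$, so $z$ has height $O(B)$. The point $(z,p)$ lies on the algebraic set $\{Q(z)=Q(z_0+p\omega)\}$. This set has finite fibres over $p$, so its dimension is at most one. By (P), the points outside its line components account for $O(B^{1/2+\varepsilon})$ values of $p$, hence for $O(B^{3/2+\varepsilon})$ pairs.

Each of the finitely many line components has the form $z=z_1+pw$. Choose $\delta$ so that $6\delta<|\eta(w)|^2/4$ for all those with $\eta(w)\ne0$. For large $B$ these lines carry no solutions, because $\eta(z)^2\le6\delta B^2$.

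On a line with $\eta(w)=0$ we have, identically in $p$,
$$\eta(z_1)^2-(\xi(z_1)+p\,\xi(w))^2=\eta(z_0)^2-(\xi_0+p)^2 .$$
Comparing coefficients gives $\xi(z)=\pm(\xi_0+p)$ and $\eta(z)^2=\eta(z_0)^2$. Since $\eta>0$ on $\mathcal Z$, such solutions satisfy the conclusion.

**Case 2: $\xi(z)\equiv0$.** Then $(z'+j\omega,p)\in W$ for every integer $j$. So each $p$ that occurs gives at least $B$ integer points of $W$ of height $O(B)$. By (16) there are $O(B^{1/2+\varepsilon})$ such $p$, hence $O(B^{3/2+\varepsilon})$ pairs.

**Case 3: $n\ne m$ and $|r|\le B^{5/4}$.** By (16) there are $O(B^{15/8+\varepsilon})$ possibilities for $(z,p)$. Each determines the nonzero integer $m^2-n^2=Q(z)-Q(z_0+p\omega)$. The divisor bound gives $O(B^{15/8+\varepsilon})$ pairs.

**Case 4: $n\ne m$, $\xi(z)\not\equiv0$ and $|r|>B^{5/4}$.** Now $n\ge|\xi(z)|\gg B^{5/4}$. Put
$$\sigma=n-|\xi(z)|=(n\mp r)\mp\xi(z')\in\xi(\Lambda).$$
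As a real number, $0\le\sigma\le\sqrt T$. Since $\|\xi(z')\|=O(B)$, the rational number $n\mp r$ is $O(B)$. So $\|\sigma\|=O(B)$. Equation (15) reads
$$\eta(z)^2-\sigma^2+2n\sigma=T.\tag{17}$$
It follows that $n\|\sigma\|=O(B^2)$. By (F2), $\|\sigma\|$ is bounded below by a positive constant. Therefore
$$\|\sigma\|=O(B^{3/4}),\qquad n=O(B^2).\tag{18}$$

*Case 4a: $\xi(z)\notin\langle1,\xi_0\rangle$.* Let $W^*$ be the Zariski closure of the points $(z',p)$ obtained from all integer points $(z,p)\in W$ with $\xi(z)\notin\langle1,\xi_0\rangle$. It is independent of $B$ and has dimension at most two.

We claim that $\xi(z')$ is nonconstant modulo $\overline{\mathbb Q}$ on every plane component of $W^*$. Suppose instead that $\xi(z')\equiv\xi_1$ on such a plane. Then $1,\xi_0,\xi_1$ are linearly independent. The equation of $W$ gives
$$\eta(z')^2+2p\xi_0\in Q(z_0)+\xi_1^2+\langle1,\xi_1\rangle\tag{19}$$
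on a Zariski dense subset of the plane, and hence on the whole plane.

Thus $\eta(w)^2\in\langle1,\xi_1\rangle$ for every direction $(w,p_1)$ of the plane. If two numbers $\eta_1,\eta_2$ are $\overline{\mathbb Q}$-independent, their ratio is transcendental, so $\eta_1^2,\eta_1\eta_2,\eta_2^2$ are independent. Hence $\eta$ is not injective on the 2-dimensional space of directions.

Take a nonzero direction $(w,p_1)$ with $\eta(w)=0$. Since also $\xi(w)\equiv0$, we get $w\in\overline{\mathbb Q}\omega$. But $w\in\Lambda'\otimes\overline{\mathbb Q}$, so $w=0$ and $p_1\ne0$. Now (19) gives $\xi_0\in\langle1,\xi_1\rangle$, a contradiction. This proves the claim.

For our solutions $\xi(z')\equiv\mp\sigma$. By the claim and (18), on each plane component some nonconstant affine function is $O(B^{3/4})$ at all our points. This leaves $O(B^{7/4})$ integer points of height $O(B)$. By (P), the other components contain $O(B^{3/2+\varepsilon})$ such points.

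Finally, $(z',p)$ determines $r$, because
$$Q(z')-2r\xi(z')\equiv Q(z_0)-2p\xi_0\qquad\text{and}\qquad \xi(z')\not\equiv0 .$$
So it determines the nonzero integer $m^2-n^2=O(B^4)$. The divisor bound gives $O(B^{7/4+\varepsilon})$ pairs.

*Case 4b: $\xi(z)\in\langle1,\xi_0\rangle$.* Then $z'$ lies in
$$C=\{u\in\Lambda'\otimes\overline{\mathbb Q}:\ \xi(u)\in\langle1,\xi_0\rangle,\ \ Q(u)\in Q(z_0)+\langle1,\xi_0\rangle\}.$$
The cylinder $C+\overline{\mathbb Q}\omega$ lies in $Q^{-1}(Q(z_0)+\langle1,\xi_0\rangle)$, so $\dim C\le1$. There are therefore $O(B^{1+\varepsilon})$ possibilities for $z'$.

Write $\sigma=j+s\xi_0$. By (F2), $j$ and $s$ are rational with bounded denominators. We have $s\ne0$, and $j,s=O(B^{3/4})$ by (18). The point $z'$ determines $\eta=\eta(z)$ and $|s|$. So there are $O(B^{7/4+\varepsilon})$ possibilities for $(\eta,\sigma)$.

Equation (17) becomes
$$\eta^2-\sigma^2-Q(z_0)=d_0-2d_1\xi_0,\qquad d_0=m^2-p^2-2nj,\quad d_1=p+ns .$$
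Thus $(\eta,\sigma)$ determines the rational numbers $d_0$ and $d_1$. It therefore determines
$$(sm)^2-(sp-j)^2=s^2d_0+2jsd_1-j^2 .$$
If this number is nonzero, clear denominators and use the divisor bound. This leaves $O(B^\varepsilon)$ pairs $(p,m)$ for each $(\eta,\sigma)$. If it is zero, then $m=|p-j/s|$, so $|m-p|=O(B^{3/4})$. Only $O(B^{7/4})$ pairs in total satisfy this. Case 4b thus gives $O(B^{7/4+\varepsilon})$ pairs.

The four cases cover all solutions. The number of bad pairs is $o(B^2)$, so some pair is not bad. ∎

### 4.5. End of the proof of parts 1 and 2

**The case $\lambda\ne0$.** If $\xi(z_0)$ were algebraic, (F2) would give $z_0\in\overline{\mathbb Q}\omega$ in $V$, contradicting $\eta(z_0)>0$. So we can take $(p,m)$ from Proposition 3.

By (F2), $\xi(z)=\pm\xi(z_0+p\omega)$ forces $z=\pm(z_0+p\omega)$. The minus sign is excluded because $\operatorname{Re}z>0$. So for $T=Q(z_0+p\omega)+m^2$, the relation of Lemma 2 has a single term:
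$$\beta_m\,c(z_0)\operatorname{Re}z_0=0 .$$
This contradicts $c(z_0)\ne0$. Hence $c$ vanishes identically and $N_{M_1}=N_{M_2}$. Part 1 follows.

**The case $\lambda=0$.** We must show that $c(z)+c(\bar z)=0$ for all $z$. It suffices to treat $z=z_0$ with $c(z_0)\ne0$.

If $\xi(z_0)\notin\mathbb Q$, then $\xi(z_0)\notin\overline{\mathbb Q}$ by (F2). Proposition 3 and Lemma 2 then give $c(z_0)+c(\bar z_0)=0$. This holds for every such $z_0$, so in the relations of Lemma 2 all terms with irrational $\xi$ cancel in conjugate pairs.

Now let $\xi(z_0)\in\mathbb Q$, and put
$$\mathcal Z_0=\{z\in\mathcal Z:\ \xi(z)\in\mathbb Q,\ \ \eta(z)^2\in\eta(z_0)^2+\mathbb Q\}.$$
Since $\pi\in I$ and $R\cap I=0$, the space $\eta(V)\subset\pi^{-1}R$ contains no nonzero algebraic number. So the homogeneous map $\eta(V)\to E/\overline{\mathbb Q}$, $\eta\mapsto\eta^2$, vanishes only at the origin and has finite fibres. Hence $\eta$ takes finitely many values on $\mathcal Z_0$, and $\mathcal Z_0$ is finite modulo $\mathbb Z\omega$.

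Multiply the relation of Lemma 2 by $e^{-\pi^2T/\tau}$ and sum over $T\in\eta(z_0)^2+\mathbb Q$. By (7),
$$\sum_{z\in\mathcal Z_0/\mathbb Z\omega}c(z)\operatorname{Re}z\;\Theta(\xi(z),\tau)\,e^{-\pi^2\eta(z)^2/\tau}=0 .$$
By analytic continuation this holds for $\operatorname{Re}\tau>0$.

The function $\Theta$ has period $8\pi i$ in $\tau$. So for fixed $\tau$, the entire function
$$u\mapsto\sum_{z\in\mathcal Z_0/\mathbb Z\omega}c(z)\operatorname{Re}z\;\Theta(\xi(z),\tau)\,e^{-\pi^2\eta(z)^2u}$$
vanishes at all the points $1/(\tau+8\pi ij)$, $j\in\mathbb Z$. These accumulate at $0$, so the function is identically zero. Distinct exponentials are linearly independent, and therefore
$$\sum_{z\in\mathcal Z_0/\mathbb Z\omega,\ \eta(z)=\eta(z_0)}c(z)\,\Theta(\xi(z),\tau)=0\qquad\text{for all }\tau>0.$$

The function $\Theta(\xi,\cdot)$ depends only on $x=\operatorname{dist}(\xi,\mathbb Z)\in[0,\frac12]$. By (7) and (12), as $\tau\to0^+$ it is asymptotic to a positive multiple of $\tau^{-2}e^{-\pi^2x(2-x)/\tau}$. These functions are thus linearly independent for distinct $x$. The terms with the same $x$ as $z_0$ are those of $z_0$ and $\bar z_0$ modulo $\omega$. Hence $c(z_0)+c(\bar z_0)=0$, and part 2 follows. ∎
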